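\documentclass[a4paper, reqno, oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title[]{A sufficient local condition for Hamiltonicity in countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuer proved that a connected claw-free graph on at least three vertices which satisfies the local degree condition of Asratian and Khachatrian has a Hamilton circle, provided that it is locally finite.
We extend this theorem to all countable graphs.
We also allow claws, as long as any two leaves of an induced $K_{1,r}$ with $r \geq 3$ have at least $2r-1$ common neighbours, and we determine which pairs of vertices in such a graph are joined by a Hamilton arc.
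\end{abstract}

\maketitle

\section{Introduction}

The classical degree conditions of Dirac \cite{dirac} and Ore \cite{ore} for the existence of a Hamilton cycle refer to the order of the graph.
Asratian and Khachatrian generalized both by a condition that involves only the neighbourhoods of three vertices:
\[ d(u) + d(w) \geq |N(u) \cup N(v) \cup N(w)| \textit{ for every induced path } uvw. \tag{$\ast$} \]

\begin{theorem}\cite{AK}\label{thm-AK}
A finite connected graph on at least three vertices has a Hamilton cycle if it satisfies $(\ast)$.
\end{theorem}

A condition of this kind can also be imposed on an infinite graph $G$.
Following Diestel and K\"uhn \cite{DK1, DK2}, one then asks for a \textit{Hamilton circle}: a homeomorphic copy of $S^1$ through all vertices and ends in the space $|G|$ formed by $G$ and its ends.
Diestel \cite[Conj.~4.13]{diestel-survey} conjectured that Theorem~\ref{thm-AK} holds in this sense for locally finite graphs, and Heuer proved the following.

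\begin{theorem}\cite[Thm.~1.4]{heuer}\label{thm-heuer}
A connected claw-free graph on at least three vertices which satisfies $(\ast)$ has a Hamilton circle if it is locally finite.
\end{theorem}

Heuer \cite{heuer-OS} and Hamann, Lehner and Pott \cite{HLP} obtained the same conclusion for locally connected claw-free graphs, and \cite{HLP} also treats Hamilton arcs.
Closed curves that visit each vertex once but may repeat ends were obtained from $(\ast)$ and related conditions in \cite{AGK, granholm, KLT}.
All of these results assume local finiteness.
This assumption lets one cover all neighbours of a vertex by a finite cycle, so that later extensions of the cycle take place away from that vertex.

Our first aim is to remove local finiteness from Theorem~\ref{thm-heuer}.
As an inequality between infinite cardinals, $(\ast)$ is too weak for this: two infinite complete graphs sharing one vertex satisfy it.
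We therefore cancel $|N(u) \cup N(w)|$ on both sides, which for locally finite graphs gives the equivalent condition
\[ |N(u) \cap N(w)| \geq |N(v) \setminus (N(u) \cup N(w))| \textit{ for every induced path } uvw. \tag{$\ast\ast$} \]
In a claw-free graph the right-hand side equals $2$.
So there $(\ast\ast)$ is the condition of Shi \cite{shi} that vertices at distance two have at least two common neighbours (see also~\cite{granholm}).

Our second aim is to allow claws.
We use the following condition, which agrees with $(\ast\ast)$ on claw-free graphs.
\[ \begin{gathered}
\textit{Any two leaves of an induced $K_{1,r}$ have at least $2$ common neighbours}\\
\textit{if $r=2$, and at least $2r-1$ common neighbours if $3 \leq r < \infty$.}
\end{gathered} \tag{$\dagger$} \]

\begin{theorem}\label{thm-main}
Let $G$ be a countable connected graph on at least three vertices which satisfies $(\dagger)$.
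Then $G$ has a Hamilton circle.
Moreover, two distinct vertices $a$ and $b$ are the endpoints of a Hamilton arc if and only if $G - \{a,b\}$ is connected.
\end{theorem}

The vertices form a discrete subspace of $|G|$, so a circle contains only countably many of them.
Hence we obtain the exact range of validity of Theorem~\ref{thm-heuer}.

\begin{corollary}\label{cor-main}
A connected claw-free graph on at least three vertices which satisfies $(\ast\ast)$ has a Hamilton circle if and only if it is countable.
If it is countable and $3$-connected, then any two of its vertices are joined by a Hamilton arc.
\end{corollary}

The statements about arcs are infinite counterparts of a theorem of Asratian \cite{asratian} on finite graphs satisfying $(\ast)$.
For graphs with claws, neither of $(\dagger)$ and $(\ast\ast)$ implies the other.
So Theorem~\ref{thm-main} applies to locally finite graphs outside the scope of Diestel's conjecture, but it does not contain that conjecture.

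Section~2 fixes the notation.
In Section~3 we prove a criterion for Hamilton circles in countable graphs and describe the vertices of infinite degree in graphs satisfying $(\dagger)$.
Section~4 starts with examples, continues with the proof of Theorem~\ref{thm-main}, and closes with a discussion of the bound $2r-1$.

\section{Basic definitions and notation}

Terms not defined here are taken from \cite{diestel-book}.
Graphs are simple and undirected, and paths and cycles are finite.
Let $G = (V,E)$ be a connected graph.

For $X \subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$, and $\delta(X)$ is the set of edges with exactly one endvertex in $X$.
For a subgraph $Q$, we write $Q[X]$ for the subgraph of $Q$ induced by $V(Q) \cap X$.
On an oriented path or cycle, $w^+$ is the successor of $w$, and $T^+ = \{w^+ : w \in T\}$.
A \textit{claw} is an induced $K_{1,3}$.

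An \textit{end} is a class of rays, where two rays belong to the same class if no finite vertex set separates their tails.
For an end $\omega$ and a finite set $S \subseteq V$, let $K(S,\omega)$ be the component of $G-S$ containing tails of the rays in $\omega$.
We do not distinguish a component from its vertex set.
The end $\omega$ \textit{lives in} $U \subseteq V$ if $K(S,\omega) \subseteq U$ for some finite $S$.
A statement holds for the vertices \textit{near} $\omega$ if it holds for all vertices of some $K(S,\omega)$.
To choose a vertex near $\omega$ means to choose it in $K(S,\omega)$ for a sufficiently large finite set $S$.

A vertex $x$ \textit{dominates} $\omega$ if it has a neighbour in every $K(S,\omega)$.
We shall use three immediate facts without further mention.
\begin{itemize}
\item A vertex that does not dominate $\omega$ has no neighbours near $\omega$.
\item If $x \notin S$ dominates $\omega$, then $x \in K(S,\omega)$. In particular, vertices near $\omega$ dominate none of any finitely many given other ends.
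\item If $N(U)$ is finite and a vertex of $U$ dominates $\omega$, then $\omega$ lives in $U$.
\end{itemize}
Let $\Omega(X)$ be the set of ends dominated by some vertex of $X$.
Let $N^*(x)$ be the set of those neighbours $v$ of $x$ for which no end is dominated by both $x$ and $v$, and put
\[ X^* = X \cup \bigcup_{x \in X} N^*(x). \]
An edge is an \textit{$\omega$-edge} if $\omega$ is dominated by both its endvertices and is the only such end.
A subgraph \textit{reaches} $\omega$ if it contains an $\omega$-edge.
Thus distinct ends are reached by distinct edges.
In a locally finite graph no end is dominated or reached, and $X^* = X \cup N(X)$.

The space $|G|$ consists of the $1$-complex $G$ and the ends of $G$.
A basic neighbourhood of an end $\omega$ consists of some $K(S,\omega)$, the ends living in it, and a half-open initial segment of each edge from $K(S,\omega)$ to $S$.
This is a Hausdorff space, and for locally finite $G$ it is the Freudenthal compactification; see \cite{DK1, DK2}.
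A \textit{Hamilton circle} or \textit{Hamilton arc} is a subspace of $|G|$ which contains all vertices and ends and is homeomorphic to $S^1$ or $[0,1]$, respectively.

\section{Toolkit}

As in \cite{HLP, heuer-OS, heuer}, we obtain a Hamilton circle as a limit of cycles that cross certain cuts exactly twice.
The following criterion takes the place of \cite[Lemma~3.11]{heuer-OS} and permits these cuts to be infinite.

\begin{lemma}\label{limit}
Let $G=(V,E)$ be a countably infinite connected graph and $F \subseteq E$.
Let $\mathcal{P}_1, \mathcal{P}_2, \ldots$ be finite partitions of $V$ into at least three classes, each refining the preceding one, such that the following holds.
\begin{enumerate}[\normalfont(i)]
\item For every $n$, contracting the classes of $\mathcal{P}_n$ turns the edges of $F$ between distinct classes into a cycle $\Gamma_n$ through all classes.
\item For every $n$, there is a finite set $X_n$ such that each component of $G - X_n$ lies in a class of $\mathcal{P}_n$.
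\item For every finite set $S$, there is an $n$ such that each class of $\mathcal{P}_n$ is a singleton or lies in a component of $G-S$.
\end{enumerate}
Then $G$ has a Hamilton circle with edge set $F$.
\end{lemma}

\begin{proof}
We represent $\Gamma_n$ on $S^1$.
The classes $M \in \mathcal{P}_n$ receive disjoint closed arcs $I_M$, which are single points exactly when $|M|=1$, and the edges $e$ of $\Gamma_n$ receive the open arcs $I_e$ between them.
Exactly two edges of $F$ leave $M$, so the classes of $\mathcal{P}_{n+1}$ inside $M$ form a subpath of $\Gamma_{n+1}$.
Hence we can represent $\Gamma_{n+1}$ by keeping the arcs $I_e$ and subdividing the arcs $I_M$.
Whenever $M$ is properly split, we give each subclass at most half the length of $I_M$.

By (iii), every vertex eventually forms a singleton class.
So the points $p$ lying in no $I_e$ correspond bijectively to the sequences $M_1 \supseteq M_2 \supseteq \cdots$ with $M_n \in \mathcal{P}_n$.
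If such a sequence ends in $\{v\}$, put $\sigma(p) = v$.
Otherwise, for every finite $S$ there is a component $K_S$ of $G-S$ containing almost all $M_n$, and $K_{S'} \subseteq K_S$ for $S \subseteq S'$.
For every such choice of components there is a unique end $\omega$ with $K_S = K(S,\omega)$ for all $S$ \cite[Thm.~2.2]{DK-ends}, and we put $\sigma(p) = \omega$.
The endpoints of $I_e$ are then mapped to the endvertices of $e$, so we may let $\sigma$ map the closure of $I_e$ homeomorphically onto $e$.

If $\sigma(p) = \omega$, then $K(X_n,\omega) \subseteq M_n$ by (ii).
So $\omega$ determines $p$, and $\sigma$ is injective.
Continuity is clear at all points not mapped to ends.
If $\sigma(p) = \omega$ and $S$ is finite, choose $n$ with $M_n \subseteq K(S,\omega)$.
Then $p$ is an inner point of $I_{M_n}$, and $\sigma(I_{M_n})$ consists of vertices and edges of $K(S,\omega)$ and ends living in it.
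Thus $\sigma$ is a continuous injection of $S^1$ into a Hausdorff space, and hence an embedding.
Its image is closed and contains $V$, so it contains all ends.
\end{proof}

In the remaining lemmas of this section, $G=(V,E)$ is countable and connected and satisfies $(\dagger)$.
The next one is our substitute for local finiteness.

\begin{lemma}\label{domination}
Let $X \subseteq V$ be finite and $\omega$ be an end.
\begin{enumerate}[\normalfont(i)]
\item The sets $X^*$ and $\Omega(X)$ are finite, and $G-X$ has finitely many components.
\item All edges between $X$ and vertices near $\omega$ are $\omega$-edges.
\item There is a finite set $S \supseteq X$ such that every vertex with neighbours in both $X$ and $K(S,\omega)$ dominates $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x \in X$.
By Ramsey's theorem, every infinite set $A \subseteq N(x)$ has an infinite subset $A'$ which is a clique or independent.
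Any two vertices of $A'$ have infinitely many common neighbours; in the second case this follows from $(\dagger)$.
Consequently, if $A'$ meets every $K(S,\omega')$ for some end $\omega'$, then $x$ and all vertices of $A'$ dominate $\omega'$.

(i) Suppose that $A = N^*(x)$ is infinite.
Using common neighbours we find a ray through infinitely many vertices of $A'$.
Its end is dominated by $x$ and by the vertices of $A'$, contrary to the definition of $N^*(x)$.

Suppose that $x$ dominates infinitely many ends $\omega_1, \omega_2, \ldots$.
Let $S$ be a finite set separating $\omega_1$ from $\omega_2$, and let $r = |S|+3$.
Choose a neighbour $u_i$ of $x$ near $\omega_i$ for every $i \leq r$.
These are the leaves of an induced $K_{1,r}$, but all common neighbours of $u_1$ and $u_2$ lie in $S$.
This contradicts $(\dagger)$.

Finally, if $X \neq \emptyset$, each component of $G-X$ contains a neighbour of $X$.
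So it meets $X^*$ or equals $K(X,\omega')$ for some $\omega' \in \Omega(X)$.

(ii) The neighbours of $x$ near $\omega$ dominate $\omega$.
Otherwise take finite sets $S_1 \subseteq S_2 \subseteq \cdots$ with union $V$, and let $A$ consist of one non-dominating neighbour of $x$ from each $K(S_n,\omega)$.
Then $A$ is infinite and $A'$ meets every $K(S,\omega)$, a contradiction.
Moreover, $x$ has neighbours near $\omega$ only if it dominates $\omega$, and vertices near $\omega$ dominate no other end in the finite set $\Omega(X)$.

(iii) By (ii), there is a finite set $S_0 \supseteq X$ such that all neighbours of $X$ in $K(S_0,\omega)$ dominate $\omega$.
So a non-dominating vertex with neighbours in $X$ and $K(S_0,\omega)$ lies in $S_0$.
These finitely many vertices have no neighbours near $\omega$.
\end{proof}

\begin{lemma}\label{detour}
Let $xx'$ be an $\omega$-edge of a path or cycle $Q$, and let $S \supseteq V(Q)$ be finite.
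Then there is an $x$--$x'$ path which has its inner vertices in $K(S,\omega)$ and contains an $\omega$-edge of $K(S,\omega)$.
If $v \notin V(Q)$ dominates $\omega$, there is also such a path through $v$, where $v$ need not lie in $K(S,\omega)$.
\end{lemma}

\begin{proof}
Two applications of Lemma~\ref{domination}~(ii) give an $\omega$-edge $uu'$ in $K(S,\omega)$ avoiding $v$.
Any two vertices dominating $\omega$ are joined by a path whose inner vertices lie as near to $\omega$ as we wish.
So we can successively join $x$ to $v$, $v$ to $u$, and $u'$ to $x'$, each time avoiding all other vertices chosen so far.
If no $v$ is given, join $x$ directly to $u$.
\end{proof}

Replacing $xx'$ by such a path is called taking a \textit{detour}.
After a detour, $Q$ still reaches every end it reached before.

\section{A local neighbourhood condition}

We begin with examples.
Let $H \circ K_n$ arise from a graph $H$ by replacing the vertices by copies of $K_n$ and the edges by complete bipartite graphs.
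If $H$ is claw-free, then $H \circ K_2$ is claw-free and satisfies $(\dagger)$.
When $H$ is the line graph of the $\aleph_0$-regular tree, this gives a countable graph with uncountably many ends in which every vertex dominates two ends.
The line graph of $K_{\aleph_0,\aleph_0}$ is another claw-free example without vertices of finite degree.

For an example with claws, let $H$ be the $3$-regular tree.
Then $H \circ K_5$ satisfies $(\dagger)$, but the two sides of $(\ast\ast)$ are $5$ and $7$.
Conversely, $K_{3,3}$ satisfies $(\ast\ast)$ but not~$(\dagger)$.

From now on, $G = (V,E)$ is a countable connected graph on at least three vertices which satisfies $(\dagger)$.
The first lemma is a weighted form of the counting argument behind Theorem~\ref{thm-AK}.

\begin{lemma}\label{count}
Let $v$ be a vertex and $I$ a finite independent set of vertices at distance two from $v$.
Let $W \subseteq N(v)$ be a finite set containing $N(v) \cap N(z)$ for all $z \in I$.
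Then $|W| \geq 2|I|$.
If equality holds, then each vertex of $W$ has exactly one neighbour in $I$, and each vertex of $I$ has exactly two common neighbours with $v$.
\end{lemma}

\begin{proof}
We have
\[ |I| = \sum_{w \in W} \; \sum_{z \in I \cap N(w)} \frac{1}{|N(v) \cap N(z)|}. \]
If $w$ has $d \geq 1$ neighbours in $I$, then these and $v$ are the leaves of an induced $K_{1,d+1}$.
So the inner sum is at most $1/2$ for $d=1$, and at most $d/(2d+1) < 1/2$ for $d \geq 2$.
Both assertions follow.
\end{proof}

We enlarge paths and cycles by the operations of Asratian and Khachatrian (see \cite[Lemma~4.2]{heuer}), except that inserted paths may be long.
Let $Q$ be an oriented path or cycle and $v \notin V(Q)$.
An \textit{extension} of $Q$ with \textit{target} $v$ is one of the following.
\begin{itemize}
\item An \textit{insertion} with \textit{base} $w$ replaces the edge $ww^+$ by a $w$--$w^+$ path that starts with $wv$ and has no inner vertex on $Q$.
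\item A \textit{switch} with distinct \textit{bases} $w$ and $y$ replaces the edges $ww^+$ and $yy^+$ by edges $wv$, $vy$ and $w^+y^+$.
\end{itemize}
A cycle remains a cycle, and a path remains a path with the same endvertices.
An extension is \textit{short} if it adds at most two vertices.

\begin{lemma}\label{extend}
Let $W = N(v) \cap V(Q)$, and let $T \subseteq W$ consist of vertices that have a successor on $Q$.
Suppose that no short extension with target $v$ has all its bases in $T$.
Then Lemma~\ref{count} applies to $I = T^+$ and $W$.
In particular, $|W| \geq 2|T|$.
\end{lemma}

\begin{proof}
If some $z \in T^+$ is adjacent to $v$ or has a common neighbour with $v$ outside $Q$, there is a short insertion.
An edge inside $T^+$ gives a switch.
\end{proof}

An extension may delete an $\omega$-edge that we wish to keep.
We therefore use the following procedure, which we call \textit{absorbing} $v$.
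Let $v \notin V(Q)$ have a neighbour on $Q$, let $\Omega$ be a set of ends reached by $Q$, and select an $\omega$-edge of $Q$ for every $\omega \in \Omega$.
If $v$ dominates some $\omega \in \Omega$, take a detour through $v$ at the selected edge.
Otherwise, take at every selected edge a detour whose new vertices avoid $N(v) \cup \{v\}$, and then apply an extension with target $v$.
Only this last step can fail.
If the procedure succeeds, the result contains $V(Q) \cup \{v\}$ and reaches all ends in $\Omega$.
By Lemma~\ref{domination}~(ii), it also has the following property.
\[ \begin{gathered}
\textit{If $\omega \notin \Omega$ and $v$ is chosen near $\omega$, then an extension is used,}\\
\textit{and its edge from a base to $v$ is an $\omega$-edge.}
\end{gathered} \tag{A} \]

Let $X \subseteq V$ be finite.
A cycle $C$ \textit{guards} $X$ if $X^* \subseteq V(C)$ and $C-X$ reaches every end in $\Omega(X)$.
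Then every neighbour of $X$ outside $C$ dominates an end reached by $C-X$.

For cycles $C$ and $C'$ containing $X$, call $C'$ an \textit{$X$-modification} of $C$ if it contains all edges of $C[X]$ and satisfies
\[ |E(C') \cap \delta(M)| \leq |E(C) \cap \delta(M)| \]
for every $M \subseteq V$ such that $\delta(M)$ contains no edge of $G-X$.
This relation is transitive, and for $X \subseteq X'$ every $X'$-modification is an $X$-modification.
Changing only edges of $G-X$ gives an $X$-modification.
So does an extension with bases outside $X$.
Indeed, its bases and new vertices lie on one side of such a cut, so at most one new edge crosses the cut, and only if a deleted edge does.

To handle Hamilton arcs at the same time, we allow the given cycle in Lemmas~\ref{guard} and~\ref{key} to contain one \textit{virtual} edge, which joins two vertices of the guarded set and need not belong to $G$.
No target of an extension in those lemmas has a neighbour in the guarded set, except in applications of Lemma~\ref{saturate} to paths of $G$.
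So the virtual edge is simply carried along.

\begin{lemma}\label{guard}
Let $C$ be a cycle guarding $X$, and let $X' \supseteq X$ be finite.
Then some $X$-modification $C'$ of $C$ with $V(C) \subseteq V(C')$ guards $X'$.
We may require $C'$ to contain one given edge $e$ of $C$ with an endvertex in $X$.
\end{lemma}

\begin{proof}
We absorb vertices one at a time, always taking for $\Omega$ the set of ends reached by the current cycle outside $X$, and selecting edges disjoint from $X$.
A vertex that dominates no end in $\Omega$ has no neighbour in $X$.
For such a target, Lemma~\ref{extend} with $T=W$ provides an extension, whose bases lie outside $X$.
It does not delete $e$ if we first orient the cycle so that $e = xx^+$ with $x \in X$.
Thus every neighbour of the cycle can be absorbed, and the result is an $X$-modification which contains $e$ and guards $X$.

As $G$ is connected, we can absorb all of the finite set $(X')^*$.
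For each $\omega \in \Omega(X')$ not yet reached outside $X$, we absorb a neighbour of $X'$ near $\omega$ and obtain an $\omega$-edge by (A).
One more detour for each end in $\Omega(X')$ gives the required edges outside~$X'$.
\end{proof}

Our main task is to split a cycle into subpaths which can later be enlarged independently, each within its own part of the graph.
Say that a path $D$ \textit{shields} a set $J \subseteq V$ if, for every vertex $x \notin J$, we have $N^*(x) \cap J \subseteq V(D)$, and $D[J]$ reaches every end that lives in $J$ and is dominated by $x$.
The next lemma lets a single path take over as much of a set $U$ as it can.

\begin{lemma}\label{saturate}
Let $U \subseteq V$ be such that $N(U)$ is finite, and let $P$ be a path with both endvertices outside $U$.
Then there are a path $Q$ with the same endvertices and $V(P) \subseteq V(Q) \subseteq V(P) \cup U$, and a set $J \subseteq U$, such that the following holds for $U' = U \setminus (J \cup V(Q))$.
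\begin{enumerate}[\normalfont(a)]
\item No edge joins $J$ to $U'$.
\item Every vertex of $U'$ with a neighbour outside $U'$ has a neighbour outside $U$.
\item $Q$ shields $J$.
\item Every end that lives in $U$ and is reached by $P$ or $Q$ lives in $J$.
\item Every vertex of $J$ lies in a component of $G[U]$ that meets $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y = N(U) \cup (V(P) \setminus U)$.
An \textit{enlargement} of a path $Q$ is a path $Q'$ with the same endvertices and $V(Q) \subseteq V(Q') \subseteq V(Q) \cup U$ which reaches every end that lives in $U$ and is reached by $Q$.
In this proof, we absorb vertices with $\Omega$ the set of these ends, and allow only new vertices in $U$.
A successful absorption thus gives an enlargement.

For every $\omega \in \Omega(Y)$, put $S^\omega_0 = Y$, and let $S^\omega_j$ be the set which Lemma~\ref{domination}~(iii) provides for $S^\omega_{j-1}$ and $\omega$.
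Let $Z$ be the union of $Y^*$ and the sets $S^\omega_{|Y|}$.
It is finite.

\setcounter{claim}{0}
\begin{claim}
Let $Q$ be an enlargement of $P$, and let $v \in U \setminus V(Q)$ have a neighbour $w \in V(Q) \cap U$.
If absorbing $v$ fails, then $v$ has a neighbour in $Y$, and $v$ or $w$ lies in $Z$.
\end{claim}

Let $Q$ now denote the path obtained after the detours of the procedure, and let $T = N(v) \cap V(Q) \cap U$.
There is no extension with target $v$ and new vertices in $U$.
So $T^+ \cup \{v\}$ is independent, and all common neighbours of $v$ and a vertex of $T^+$ lie in $T \cup Y$.
Lemma~\ref{count} gives $|T| \leq |Y|$.

Draw an arrow from each $t \in T$ to every common neighbour of $v$ and $t^+$.
If the set $T'$ of vertices accessible from $w$ along arrows were contained in $T$, Lemma~\ref{count} would give $|T'| \geq 2|T'|$.
So there is a directed path $w = w_m, \ldots, w_1, w_0$ with $w_1, \ldots, w_m \in T$ and $w_0 \in Y$, where $m \leq |Y|$.
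All its vertices are adjacent to $v$.

Suppose that $v \notin Z$.
As $v \notin Y^*$, it dominates an end $\omega \in \Omega(Y)$, which therefore lives in $U$.
No vertex $t^+$ with $t \in T$ dominates $\omega$, since a $v$--$t^+$ path through vertices near $\omega$ would give an insertion.
We show by induction that $w_j \in S^\omega_j$.
This holds for $j=0$.
For $j \geq 1$, the vertex $w_j^+$ is adjacent to $w_{j-1} \in S^\omega_{j-1}$ and does not dominate $\omega$, so $w_j \notin K(S^\omega_j, \omega)$.
But $w_j$ is adjacent to $v \in K(S^\omega_j,\omega)$, and hence $w_j \in S^\omega_j$.
In particular $w \in Z$, which proves Claim~1.
\medskip

Put $Z_1 = Z^*$ and $Z_2 = Z_1^*$.
With an enlargement $Q$ of $P$ associate three sets: its vertices in $Z_2$, the ends in $\Omega(Z_1)$ that live in $U$ and are reached by $Q$, and the components of $G-Z$ that meet $Q$.
By Lemma~\ref{domination}~(i), we can choose $Q$ so that the sum of their sizes is maximum.
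Then all enlargements of $Q$ have the same three sets.
After taking detours for the ends in the second set, we may assume that every end which lives in $U$ and is reached by $Q$ is reached by $Q - Z_1$; for ends outside $\Omega(Z_1)$ this is automatic.

Let $L$ be the union of the components of $G-Z$ that meet $Q$, and put $J = L \setminus Z_1$.
Since $Y \subseteq Z$, we have $L \subseteq U$, and (d) and (e) hold.

By Claim~1, we can absorb the vertices of any path in $G[L]$ starting on $Q$ one after another.
So every vertex of $L$ lies on an enlargement of $Q$, whence $L \cap Z_2 \subseteq V(Q)$.
In particular, $L \cap U' = \emptyset$.
Next let $\omega \in \Omega(Z_1)$ live in $L$.
By Lemma~\ref{domination}~(ii), some $x \in L$ dominates $\omega$.
Take an enlargement containing $x$ and, unless it reaches $\omega$ already, absorb a neighbour of $x$ near $\omega$.
By Claim~1 and (A), we obtain an enlargement reaching $\omega$.
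Hence $Q$ reaches $\omega$, and so does $Q[J]$.
As every vertex outside $J$ with a neighbour in $J$ lies in $Z_1$, this proves (c).

For (a), suppose that $u \in J$ is adjacent to $s \in U'$.
Then $s \in Z$.
Since $u \notin Z^*$, the vertices $u$ and $s$ dominate a common end.
It lives in $L$, so $Q$ reaches it.
A detour through $s$ now contradicts the choice of $Q$.

For (b), suppose that $v \in U'$ has a neighbour outside $U'$ but none outside $U$.
By (a), it has a neighbour in $V(Q) \cap U$, so it can be absorbed by Claim~1.
But $v$ lies in $Z$ or in a component of $G-Z$ missed by $Q$, again contrary to the choice of~$Q$.
\end{proof}

We can now prove the key lemma.
We attach paths to a cycle one after another and give earlier paths priority.
If a switch would mix two of these paths, the earlier one takes an edge from the later one instead, and all later paths are built anew.
This leaves only two kinds of edges to distinguish, those on the attached paths and all others, and the factor $2$ in Lemma~\ref{count} pays for keeping them apart.

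\begin{lemma}\label{key}
Let $B$ be a cycle guarding $X_0$, and let $X = V(B)$.
Then there are an $X_0$-modification $C'$ of $B$, a finite set $X' \supseteq X$ guarded by $C'$, and a finite partition $\mathcal{P}$ of $V$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item For every $M \in \mathcal{P}$, the graph $C'[M]$ is a non-empty path.
\item Every component of $G-X'$ lies in a class of $\mathcal{P}$.
\item Every class of $\mathcal{P}$ is a singleton or lies in a component of $G-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \textit{state} is a triple $(C,U,R)$, where $C$ is an $X_0$-modification of $B$ containing $X$, the sets $V(C)$, $U$ and $R$ are disjoint, $R$ is finite, and the following holds.
\begin{enumerate}
\item[(S1)] $N(U) \subseteq V(C) \cup R$.
\item[(S2)] Every vertex of $U$ with a neighbour outside $U$ has a neighbour in $X$.
\item[(S3)] $C - X_0$ reaches every end in $\Omega(X_0)$ that lives in $U$.
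\end{enumerate}
Here $U$ is the part of the graph still to be dealt with, and $R$ holds spare vertices which we may use but need not cover.
Note that $(B, V \setminus X, \emptyset)$ is a state.
Put
\[ \mu(U) = |U \cap X^*| + |\{\omega \in \Omega(X) : \omega \text{ lives in } U\}|. \]

Call a vertex $w \notin U$ \textit{exposed to} $U$ if it has a neighbour in $U \cap X^*$ or dominates an end $\omega$ living in $U$.
In the second case $\omega \in \Omega(X)$, because the neighbours of $w$ near $\omega$ are adjacent to the finite set $X$ by (S2).
If $U \neq \emptyset$, then some edge joins $U$ to $X$, and its endvertex in $X$ is exposed to $U$.

A cycle $\tilde{C}$ \textit{continues} the state $(C,U,R)$ if it is an $X_0$-modification of $C$, it contains $V(C)$ and all edges of $C$ without an endvertex exposed to $U$, and $\tilde{C} - V(C)$ is a path with vertices in $U \cup R$.
A \textit{step} consists of such a cycle $\hat{C}$ and a set $J \subseteq U$ for which the path $D = \hat{C} - V(C)$ and the sets $\hat{U} = U \setminus (J \cup V(D))$ and $\hat{R} = R \setminus V(D)$ satisfy the following.
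\begin{enumerate}
\item[(T1)] $(\hat{C},\hat{U},\hat{R})$ is a state, and $\mu(\hat{U}) < \mu(U)$.
\item[(T2)] No edge joins $J$ to $\hat{U}$, and $V(D) \cup J$ lies in a component of $G-X$.
\item[(T3)] $D$ shields $J$, and every end that lives in $U$ and is reached by $D$ lives in $J$.
\end{enumerate}
By (T2), every end living in $U$ then lives in $J$ or in $\hat{U}$.
Since $X \cap J = \emptyset$, condition (T3) implies that
\begin{equation}\label{eq-shield}
X^* \cap J \subseteq V(D), \text{ and $D[J]$ reaches all ends in $\Omega(X)$ that live in $J$.}
\end{equation}

\setcounter{claim}{0}
\begin{claim}
Suppose that $\tilde{C}$ continues $(C,U,R)$ and that $\tilde{C} - X_0$ reaches every end in $\Omega(X_0)$ living in $U$.
Let $P$ be the path formed by $\tilde{C} - V(C)$ and the two edges of $\tilde{C}$ joining it to $V(C)$.
Suppose that $P$ meets $U \cap X^*$ or reaches an end in $\Omega(X)$ living in $U$.
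Then there is a step such that $\hat{C}$ contains all edges of $\tilde{C}$ outside $P$, the set $\hat{U}$ avoids $P$, and no end reached by $P$ lives in $\hat{U}$.
\end{claim}

Apply Lemma~\ref{saturate} to $U$ and $P$, and obtain $\hat{C}$ by replacing $P$ with $Q$.
The inner vertices of $P$ and $Q$ lie in one component of $G-X$, so $\hat{C}$ is an $X_0$-modification of $\tilde{C}$ and continues $(C,U,R)$.
Parts (a) and (b) of Lemma~\ref{saturate} give (S1) and (S2).
By (d), no end living in $\hat{U}$ is reached by $P$, which gives (S3).
The assumption on $P$ gives $\mu(\hat{U}) < \mu(U)$.
Finally, (T2) follows from (a) and (e), and (T3) from (c) and (d).
This proves Claim~1.
\medskip

Fix a state $(C_0,U_0,R_0)$.
Consider sequences of $k \geq 0$ consecutive steps from it, with resulting states $(C_i,U_i,R_i)$, paths $D_i$ and sets $J_i$, such that $D_i$ is a subpath of $C_j$ whenever $1 \leq i \leq j \leq k$.
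Choose one for which
\[ (\mu(U_1), \ldots, \mu(U_k), \infty) \]
is lexicographically minimum.
This is possible since $\mu$ decreases in every step.
In particular, no further step keeps all the paths $D_i$.
In Claims~2--4 we study this \textit{optimal} sequence, and `exposed' means exposed to $U_k$.

\begin{claim}
No end in $\Omega(X_0)$ lives in $U_k$, and no edge joins $U_k$ to $X_0$.
\end{claim}

Suppose that $\omega \in \Omega(X_0)$ lives in $U_k$.
By (S3), $C_k - X_0$ has an $\omega$-edge.
Its endvertices are exposed, and by (T3) it lies on no $D_i$.
A detour inside $U_k$ at this edge, followed by Claim~1, gives a further step, a contradiction.
The second assertion follows: as $X_0^* \subseteq X$, the endvertices of an edge between $U_k$ and $X_0$ would dominate a common end.
\medskip

Orient $C_k$, and call an edge \textit{inner} if it lies on one of the paths $D_i$.

\begin{claim}
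Every exposed vertex $w$ of $C_k$ has a neighbour $v \in U_k$ such that the sets $W = N(v) \cap V(C_k)$ and $T = \{t \in W : tt^+ \text{ is inner}\}$ satisfy the following.
Each vertex of $W$ has exactly one neighbour in $T^+$.
Each vertex of $T^+$ is non-adjacent to $v$ and has exactly two common neighbours with $v$.
\end{claim}

If possible, choose $v \in N(w) \cap U_k \cap X^*$.
Otherwise $w$ dominates an end $\omega \in \Omega(X)$ living in $U_k$.
Then choose $v \in N(w)$ near $\omega$, so that $v \in U_k$ and all edges from $v$ to $C_k$ are $\omega$-edges.
In both cases, all vertices of $W$ are exposed and lie outside $X_0$.

A short extension of $C_k$ with target $v$ and bases in $W \setminus T$ would keep all $D_i$ and continue $(C_k,U_k,R_k)$.
By Claims~1 and~2 and the choice of $v$, it would give a further step.
So there is no such extension, and $|W| \geq 2|W \setminus T|$ by Lemma~\ref{extend}.

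Suppose next that some short extension with target $v$ has its bases in $T$.
If they lie on a single path $D_i$, apply the extension to $D_i$ and call the result $\tilde{D}$.
Otherwise it is a switch with bases $t \in V(D_i)$ and $y \in V(D_j)$, where $i<j$.
Then let $\tilde{D}$ arise from $D_i$ by replacing $tt^+$ with the path $t\,v\,y\,y^+t^+$.
In both cases, $\tilde{D}$ has the same endvertices as $D_i$, contains $V(D_i)$ and an edge from $v$ to $W$, and has its new vertices in $U_i \cup R_i$.
So replacing $D_i$ with $\tilde{D}$ in the earlier cycle $C_i$ gives a cycle $\tilde{C}$ that continues $(C_{i-1},U_{i-1},R_{i-1})$.

No base lies in $J_i$, because $v \in U_i$.
Hence $\tilde{D}$ contains $D_i[J_i]$, and by \eqref{eq-shield} it reaches all ends in $\Omega(X)$ living in $J_i$.
An end in $\Omega(X_0)$ living in $U_i$ is reached by $C_i - X_0$ but not by $D_i$, so it is reached by $\tilde{C} - X_0$.
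Therefore Claim~1 applies and gives another $i$-th step, which keeps $D_1, \ldots, D_{i-1}$.
By \eqref{eq-shield}, every vertex or end counted by $\mu(\hat{U})$ is also counted by $\mu(U_i)$.
The vertex $v$ or the end $\omega$ is counted by $\mu(U_i)$ only.
Thus $\mu(\hat{U}) < \mu(U_i)$, contrary to optimality.

Lemma~\ref{extend} now gives $|W| \geq 2|T|$.
Together with $|W| \geq 2|W \setminus T|$ this forces equality, and Claim~3 follows from Lemma~\ref{count}.
\medskip

Observe that $k \geq 1$ if $U_0 \neq \emptyset$.
Indeed, for $k=0$ some vertex of $X$ would be exposed, and Claim~3 would give it a neighbour in $T^+ = \emptyset$.
The next claim shows that exposed vertices can be bypassed, much as vertices of claw-free graphs are bypassed in \cite{HLP, heuer}.

\begin{claim}
If all inner vertices of a subpath $y_0 \ldots y_m$ of some $D_i$ are exposed, where $m \geq 1$, then $y_0$ and $y_m$ are adjacent.
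\end{claim}

We use induction on $m$, and may assume that $m \geq 2$ and $y_j^+ = y_{j+1}$ for $j<m$.
Apply Claim~3 to $w = y_{m-1}$.
Then $y_m \in T^+$, and $y_0$ is adjacent to $w$ by induction.
If $y_0$ were adjacent to $v$, then $y_1 \in T^+$, so $y_1 \neq w$.
By induction $w$ would then have the two neighbours $y_1$ and $y_m$ in $T^+$, which is impossible.
So $v$ is adjacent to neither $y_0$ nor $y_m$.
Since $v$ and $y_m$ have only two common neighbours, $(\dagger)$ shows that $v$, $y_0$ and $y_m$ are not the leaves of a claw at $w$.
Hence $y_0y_m \in E$.
\medskip

We now repeat the construction until nothing of $U$ is left.

\begin{claim}
For every state $(C,U,R)$ there are an $X_0$-modification $C'$ of $C$ and finitely many pairs $(D,J)$ such that the following holds.
\begin{enumerate}[\normalfont(a)]
\item $V(C) \subseteq V(C') \subseteq V(C) \cup U \cup R$, and $C'$ contains all edges of $C$ without an endvertex exposed to $U$.
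\item The $D$ are disjoint non-empty subpaths of $C' - V(C)$. The $J$ are disjoint subsets of $U$ with no edges between them, and they cover $U \setminus V(C')$.
\item In each pair, $D$ shields $J$, we have $J \cap V(C') \subseteq V(D)$, and $V(D) \cup J$ lies in a component of $G-X$.
\end{enumerate}
\end{claim}

We use induction on $\mu(U)$.
For $U = \emptyset$ take $C' = C$.
Otherwise take an optimal sequence starting at $(C,U,R)$.
Then $k \geq 1$, so $\mu(U_k) < \mu(U)$.
As before, `exposed' refers to $U_k$.

By (T2), no vertex of $J_i$ is exposed.
If $J_i \neq \emptyset$, then some edge leaves $J_i$, and as $N(J_i)$ is finite and $D_i$ shields $J_i$, the path $D_i$ meets $J_i$.
For each such $i$, let $D_i'$ be the subpath of $D_i$ from its first to its last non-exposed vertex.
By Claim~4, any subsequence of $D_i'$ that omits only exposed vertices is again a path.
Let $\tilde{C}$ arise from $C_k$ by omitting all exposed vertices of all the paths $D_i'$, and let $\tilde{R}$ consist of $R_k$ and the omitted vertices.
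Only edges of $G-X$ have changed, and (S3) is vacuous by Claim~2.
So $(\tilde{C}, U_k, \tilde{R})$ is a state.

The induction hypothesis gives a cycle $C''$ and a family of pairs for this state.
By (a), the shortened paths $D_i'$ are subpaths of $C''$.
Put every omitted vertex that is not on $C''$ back into its path, in the original order.
This turns the shortened paths into paths $D_i''$, and $C''$ into a cycle $C'$ containing $V(C_k)$.
Add the pairs $(D_i'', J_i)$ to the family.

The cycle $C'$ is an $X_0$-modification of $C$.
It satisfies (a), because a vertex of $C$ exposed to some $U_i$ is exposed to $U$.
The pairs obtained by induction are unaffected by the last operation, and their sets $J$ lie in $U_k$.
So (b) follows from (T2) and the inclusion $U \subseteq V(C_k) \cup U_k \cup J_1 \cup \dots \cup J_k$.
Finally, $D_i''$ contains $D_i[J_i]$ and has all its vertices on $D_i$, and $V(C') \subseteq V(C_i) \cup U_i \cup R_i$.
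This gives (c) for the added pairs and proves Claim~5.
\medskip

Apply Claim~5 to $(B, V \setminus X, \emptyset)$.
Let $X'$ be the set of vertices lying in no $J$, so that $X \subseteq X' \subseteq V(C')$.
Let $\mathcal{P}$ consist of the sets $V(D) \cup J$ and the singletons of all remaining vertices.
Then (i) and (iii) hold.
Every component of $G-X'$ lies in some $J$, which gives (ii).
In particular, every end lives in some $J$.
Since each $D$ shields its set $J$, the cycle $C'$ guards $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The space $|G| \setminus \{a,b\}$ is a disjoint union of open sets: one for each component of $G - \{a,b\}$, and possibly the interior of an edge $ab$.
An arc without its endpoints is connected.
So a Hamilton arc from $a$ to $b$ can exist only if $G - \{a,b\}$ is connected.

For the two existence statements, we first find a cycle $C_0$ guarding a set $X_0$.
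By $(\dagger)$, the graph $G$ has no cutvertex, so it contains a cycle.
For the Hamilton circle, let $C_0$ be any cycle and $X_0 = \emptyset$.

For the Hamilton arc, let $X_0 = \{a,b\}$ and assume that $G - X_0$ is connected.
Both $a$ and $b$ have neighbours in $G - X_0$, so there is a cycle $C$ consisting of an $a$--$b$ path through $G-X_0$ and the virtual edge $ab$.
Every vertex $v \notin V(C)$ with a neighbour on $C - X_0$ can be absorbed without deleting $ab$, where we select edges of $C - X_0$ for all ends reached there.
To see this, let $W$ be the set of neighbours of $v$ on the cycle.
If $a \notin W$, say, orient the cycle so that $a^+ = b$ and apply Lemma~\ref{extend} with $T = W$.
If $a, b \in W$, use the same orientation and $T = W \setminus \{a\}$; here $|W| \geq 3$, so $2|T| > |W|$.
As $G - X_0$ is connected, we can thus absorb all of $X_0^*$ and, for each $\omega \in \Omega(X_0)$, a vertex outside $X_0$ that dominates $\omega$.
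If necessary, we then absorb a neighbour of this vertex near $\omega$ and take a detour at the edge given by (A).
The result is a cycle $C_0$ through $ab$ that guards $X_0$.

If $G$ is finite, Lemma~\ref{guard} with $X' = V$ finishes the proof.
So let $v_0, v_1, \ldots$ enumerate $V$.
Given a cycle $C_n$ guarding $X_n$, we apply Lemma~\ref{guard} three times.
First we add $v_n$ to the guarded set.
Next we add one neighbour of $v_n$ on the current cycle, keeping its edge to $v_n$.
Then we do the same for the other neighbour of $v_n$ on the resulting cycle.
Now both edges at $v_n$ lie inside the guarded set.
Applying Lemma~\ref{key} gives an $X_n$-modification $C_{n+1}$ of $C_n$, a finite set $X_{n+1} \supseteq V(C_n) \cup \{v_n\}$ guarded by $C_{n+1}$, and a partition $\mathcal{P}_{n+1}$.

All cycles $C_m$ with $m > n$ have the same two edges at $v_n$.
Let $F$ be the set of edges lying on almost all $C_m$.
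We check the conditions of Lemma~\ref{limit}, for the graph $G + ab$ in the case of an arc.

Condition (ii) is Lemma~\ref{key}~(ii).
Every class of $\mathcal{P}_{n+1}$ is a singleton or lies in a component of $G - V(C_n)$.
Hence there are at least three classes, $\mathcal{P}_{n+1}$ refines $\mathcal{P}_n$, and (iii) holds.
For (i), let $1 \leq n \leq m$ and $M \in \mathcal{P}_n$.
The cut $\delta(M)$ contains no edge of $G - X_n$ and exactly two edges of $C_n$.
As $C_m$ is an $X_n$-modification of $C_n$, it has at most two edges in this cut.
Since $C_m$ meets all classes of $\mathcal{P}_n$, contracting them turns $C_m$ into a cycle through all classes.
Every edge between distinct classes is incident with the finite set $X_n$, and for large $m$ the edges of $C_m$ at $X_n$ are those of $F$.
This proves (i).

Lemma~\ref{limit} now gives a Hamilton circle with edge set $F$.
In the case of an arc we have $ab \in F$.
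Adding one edge does not change the ends of a graph, so deleting the interior of $ab$ leaves a Hamilton arc of $G$ from $a$ to $b$.
\end{proof}

We close with the question of how far $2r-1$ can be lowered.
It cannot be replaced by $r-1$.
For $r \geq 3$, join a $K_{r-1}$ completely to $r$ disjoint countably infinite complete graphs.
Any two non-adjacent vertices then have $r-1$ common neighbours, and there is no induced $K_{1,r+1}$.
But deleting $r-1$ vertices leaves $r$ components, so there is no Hamilton circle.

If any two leaves of an induced $K_{1,r}$ have $r$ common neighbours, the count in Lemma~\ref{count} still gives $|W| > |I|$ for $I \neq \emptyset$, which suffices for a Hamilton cycle in a finite graph.
This condition follows from $(\ast\ast)$.
So the existence of Hamilton circles under the bound $r$ would be optimal, and would include Diestel's conjecture and its extension to countable graphs.
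We have not proved this.
Our argument needs the factor $2$ to bound $|T|$ in Lemma~\ref{saturate} and, more seriously, in Claim~3 of Lemma~\ref{key}, where a switch between an inner edge and any other kind of edge has to be avoided.

\end{document}
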